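\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=17cm,textheight=23cm]{geometry}

\newtheorem{pro}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\bt}{\boldsymbol t}
\newcommand{\bs}{\boldsymbol s}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The multicomponent 2D Toda hierarchy:\\ When string equations determine the flows}
\author{Claude}
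\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The string equations of the multicomponent 2D Toda hierarchy are compared with its continuous and discrete Lax equations. For arbitrary string equations, the obstruction to the continuous Lax equations is expressed through a commutant in the space of bi-infinite matrices. For canonical pairs of block Toeplitz/Hankel type, of any orders and signs, that have an irreducible solution, the dimension $\delta$ of the obstruction is computed from the equations alone. If $\delta=0$, then up to a diagonal gauge two string equations imply all the flows and have only one solution. If $\delta>0$, they do not imply the flows, and the general solution contains $\delta$ further arbitrary functions of the times. The adjoint orbit condition used in earlier work is shown to be neither necessary nor sufficient.
\end{abstract}

\section{Introduction}

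This paper examines the equivalence between Lax equations, a factorization problem and string equations that Ma\~nas, Mart\'{\i}nez Alonso and \'Alvarez Fern\'andez \cite{MMA} stated for the multicomponent 2D Toda hierarchy \cite{UT}. In matrix models the string equations come directly from integration by parts \cite{AvM,BEH}, and it is natural to use them to define a solution of the hierarchy. Our aim is to decide when this is legitimate, that is, when string equations imply the flows.

For one component, Takasaki and Takebe derived the Lax equations from a canonical pair of string equations, and attached such a pair to every solution \cite[Propositions 2.7.11, 2.7.12]{TT}; see also \cite{T18}. They use an $\hbar$-dependent formalism, about which we make no claim. On the lattice, \cite[Theorem 3]{MMA} asserts the implication for $N$ components, discrete flows included, when the equations come from the adjoint orbit of the operators $E_{kk}\Lambda$, $E_{kk}n$. The argument is formal and multiplies series that are infinite in opposite directions. More recently, Takebe and Zabrodin \cite{TZ} gave a detailed passage from the Lax equations to the bilinear identity and the tau-function. We know of no necessary and sufficient condition for string equations to imply the Lax equations, even for $N=1$.

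We give such a condition at two levels. Theorem \ref{criterion} applies to any system of string equations, with no orbit condition and no commutation relations. Theorem \ref{main}, the main result, applies to a single canonical pair of Toeplitz/Hankel type. It reduces the question, for all continuous and discrete flows, to the vanishing of an explicit integer, and it describes the solutions when that integer is positive. Both theorems treat the continuous times as formal variables. Theorem \ref{main} assumes that an irreducible solution exists; we verify this in examples but do not solve the general existence problem.

Several tools are borrowed. The use of pairs of one-sided series follows \cite{AvM}. That string equations describe invariant subspaces and meromorphic connections is known from \cite{Moore,KS,Schwarz,BEH}. We use Deligne's index formula, and our uniqueness proof adapts Katz's rigidity argument \cite{Katz96,BE}. In the purely Hankel case with $[P,Q]=1$, our integer is generically the known dimension of a moduli space of connections \cite{BY}. The new points are the identification of the obstruction to the Toda flows, the resulting criterion, and its evaluation for orders of arbitrary signs. Mixed signs are needed to cover the equations of \cite[Theorem 3]{MMA}.

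The paper is organized as follows. The rest of \S1 fixes a setting in which all products are defined. In \S2 we prove the general criterion and examine the orbit condition. In \S3 we prove the main theorem and work out examples. An appendix contains the proofs of the Propositions.

\subsection{Lie algebra setting}

As in \cite{MMA}, $\Lambda$ is the shift in $n\in\Z$, so that $[\Lambda,n]=\Lambda$, and $E_{kl}$ are the matrix units of $M_N(\C)$. Let $\g$ be the space of all series $A=\sum_{j\in\Z}A_j(n)\Lambda^j$ with $A_j:\Z\to M_N(\C)$, that is, of all $\Z\times\Z$ block matrices. We write $A=A_++A_-$ and $\g=\g_+\oplus\g_-$ for the splitting into the terms with $j\geq0$ and $j<0$.

The series with finitely many positive powers of $\Lambda$ form an algebra $\fa$. Those with finitely many negative powers form an algebra $\bar\fa$. The intersection $\fb=\fa\cap\bar\fa$ consists of the band matrices. The space $\g$ is a $\fb$-bimodule, but it is not an algebra. We put $G_-=1+\g_-$, and let $G_+$ be the group of $A\in\g_+$ with all $A_0(n)$ invertible.

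Row vectors $(v_n)$ are written as series $\sum v_nz^n$. Then $\fa\times\bar\fa$ acts continuously on the right on
\[
H=\C^N((z^{-1}))\oplus\C^N((z)),
\]
with $\Lambda$ acting as $z$ and $n$ as $z\partial_z$. Let $V\subset H$ be the diagonal copy of $\C^N[z,z^{-1}]$. We have
\[
H=V\oplus\Omega,\qquad \Omega=z^{-1}\C^N[[z^{-1}]]\oplus\C^N[[z]],
\]
and $(f,\bar f)\mapsto f-\bar f$ identifies $H/V$ with the space of all rows. A pair $(A,\bar A)$ preserves $V$ if and only if $A=\bar A\in\fb$.

\subsection{The factorization problem}

Let $\mathcal S=\{1,\dots,N,\bar1,\dots,\bar N\}$. The continuous times $t_{ja}$, with $j\geq1$ and $a\in\mathcal S$, are formal variables of degree $j$. The discrete times $\bs=(s_a)$ run over any set $\Sigma$ of integer vectors with $\sum s_a=0$. A \emph{dressing pair} is $W=SW_0$, $\bar W=\bar S\bar W_0$, where
\[
W_0=\sum_kE_{kk}\Lambda^{s_k}\mathrm e^{\sum_jt_{jk}\Lambda^j},\qquad
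\bar W_0=\sum_kE_{kk}\Lambda^{-s_{\bar k}}\mathrm e^{\sum_jt_{j\bar k}\Lambda^{-j}},
\]
and, for each $\bs$, $S\in1+\g_-[[\bt]]$ and $\bar S\in\g_+[[\bt]]$ with $\bar S|_{\bt=0}\in G_+$. Its value at a fixed $\bs$ and $\bt=0$ is called an \emph{initial value}. We put
\[
X=W(\bs,\bt)W(\bs,0)^{-1},\qquad \bar X=\bar W(\bs,\bt)\bar W(\bs,0)^{-1}.
\]
The conjugates of $\Lambda,n,E_{kl}$ by $W$ are $L,M,C_{kl}$, and those by $\bar W$ are $\bar L,\bar M,\bar C_{kl}$. The Lax equations, for $A$ among $L,M,C_{kk},\bar L,\bar M,\bar C_{kk}$, are
\begin{equation}\label{lax}
\partial_{ja}A=[B_{ja},A],\qquad T_KA=\omega_KA\omega_K^{-1}.
\end{equation}
Here $B_{jk}=(C_{kk}L^j)_+$ and $B_{j\bar k}=(\bar C_{kk}\bar L^{-j})_-$. For $K=(a,b)$, the shift $T_K$ raises $s_a$ and lowers $s_b$ by one. The discrete equations include the requirement that $T_KW\cdot W^{-1}$ and $T_K\bar W\cdot\bar W^{-1}$ have a common value $\omega_K$.

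We write the factorization problem $Wg=\bar W$ of \cite{MMA} as
\begin{equation}\label{fac}
Wh=\bar W\bar h\in\fb[[\bt]]^\times,
\end{equation}
with $h\in\fa^\times$ and $\bar h\in\bar\fa^\times$ independent of $\bs$ and $\bt$. This does not require the product $g=h\bar h^{-1}$ to exist. The following facts are standard \cite{UT,T84,MMA}.

\begin{pro}\label{standard}
\begin{enumerate}
\item At fixed $\bs$, each initial value extends to exactly one dressing pair with $X=\bar X$.
\item Equation \eqref{fac} implies \eqref{lax}.
\item If the continuous Lax equations hold, then $\partial_{ja}W\cdot W^{-1}-\partial_{ja}\bar W\cdot\bar W^{-1}=-\bar W\bar c\,\bar W^{-1}$ for some diagonal matrix $\bar c$ independent of $n$.
\end{enumerate}
\end{pro}
\begin{proof} See the Appendix. \end{proof}

To an initial value we attach the span of its rows, $U=V\cdot(W,\bar W)\subset H$. Put $\Omega(\bs)=\Omega\cdot(W_0,\bar W_0)|_{\bt=0}$.

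\begin{lemma}\label{span}
We have $H=U\oplus\Omega(\bs)$. If two initial values, at $\bs_1$ and $\bs_2$, satisfy $U_1\subset U_2$, then $U_1=U_2$ and $W_1W_2^{-1}=\bar W_1\bar W_2^{-1}\in\fb^\times$. If also $\bs_1=\bs_2$, they coincide.
\end{lemma}
\begin{proof}
The first claim holds because $G_-\times G_+$ preserves $\Omega$. Since the total charge is zero, $\Omega'=\Omega(\bs_1)\cap\Omega(\bs_2)$ has the same finite codimension in both $\Omega(\bs_i)$. So $U_1\oplus\Omega'\subset U_2\oplus\Omega'$ have the same finite codimension in $H$, and $U_1=U_2$. Thus $(W_1W_2^{-1},\bar W_1\bar W_2^{-1})$ maps $V$ onto itself. The last claim follows from $G_-\cap G_+=\{1\}$.
\end{proof}

\section{String equations and Lax equations}

\subsection{The defect of a system of string equations}

\begin{definition}
\emph{String data} are any set of pairs $(F_0,\bar F_0)\in\fa\times\bar\fa$. Their \emph{string equations} are
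\begin{equation}\label{string}
WF_0W^{-1}=\bar W\bar F_0\bar W^{-1}.
\end{equation}
An initial value that satisfies them is an \emph{initial solution}. The common values $F\in\fb$ of the two sides at $\bt=0$ are its \emph{string operators}.
\end{definition}

For $F_0=\sum F_{kl}(n,\Lambda)E_{kl}$, polynomial in $n$, the left side is $\sum F_{kl}(M,L)C_{kl}$, as in \cite{MMA}. Equation \eqref{string} says that $XFX^{-1}=\bar XF\bar X^{-1}$. Hence the extension of an initial solution given by Proposition \ref{standard} solves \eqref{string}. We call it the \emph{Toda extension}. The question is whether there are others.

Some are trivial. Let $\ft$ be the algebra of pairs $(c,\bar c)$ of constant diagonal matrices that commute with all the data. An invertible element of $\ft[[\bt]]$, which may depend on $\bs$, defines a \emph{gauge transformation}
\[
(W,\bar W)\mapsto(c^{-1}Wc,\;c^{-1}\bar W\bar c).
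\]
It preserves \eqref{string} and conjugates the operators in \eqref{lax} by $c$. This is a shift of the trivial times $t_{0k}$ of \cite{MMA}, and for $N=1$ it leaves these operators unchanged. At $\bt=0$ it replaces $U$ by $U\cdot(c,\bar c)$.

\begin{definition}
For an initial solution let
\[
\cZ=\{D\in\g:[D,F]=0\text{ for all string operators }F\},\qquad
\cZ_0=\{WcW^{-1}-\bar W\bar c\,\bar W^{-1}:(c,\bar c)\in\ft\}.
\]
Its \emph{defect} is $\delta=\dim\cZ/\cZ_0$.
\end{definition}

\begin{theorem}\label{criterion}
Fix arbitrary string data and an initial solution. Consider the solutions of \eqref{string} with this initial value, with coefficients in $\C$ or in $\C[\eta]/(\eta^2)$.
\begin{enumerate}
\item All of them satisfy the continuous Lax equations after a gauge transformation if and only if $\delta=0$. In that case they are all gauge equivalent to the Toda extension.
\item Let $\xi_i$ be linear forms on $\g$ that separate the points of $\cZ$. A solution is the Toda extension if and only if $\xi_i(X-\bar X)=0$ for all $i$.
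\item If two of the data have commutator $(1,1)$, then $\dim\cZ<\infty$, so finitely many $\xi_i$ suffice.
\end{enumerate}
\end{theorem}

\begin{proof}
The common value $F(\bt)$ in \eqref{string} lies in $\fb[[\bt]]$, and
\[
F(\bt)(X-\bar X)=(X-\bar X)F.
\]
Therefore the coefficients of lowest degree of $X-\bar X$ lie in $\cZ$. This proves 2.

The gauge transformation $1+\bt^\nu(c,\bar c)$ adds $(WcW^{-1}-\bar W\bar c\,\bar W^{-1})|_{\bt=0}$ to the coefficient of $\bt^\nu$ in $X-\bar X$. Otherwise it changes only terms of higher degree. If $\cZ=\cZ_0$, we can thus remove $X-\bar X$ degree by degree, and the product of the transformations converges formally.

For the converse we first observe:
\begin{quote}
$(*)$ If a gauge transform of a solution satisfies the continuous Lax equations, then the coefficient of $t_{11}$ in $X-\bar X$ lies in $\cZ_0$, extended to the coefficient ring.
\end{quote}
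Gauge transformations independent of $\bt$ preserve the continuous Lax equations. Those equal to $1$ at $\bt=0$ change this coefficient by an element of $\cZ_0$. So we may assume that the solution itself satisfies the equations. By Proposition \ref{standard} the coefficient is then $-\bar W\bar c\,\bar W^{-1}|_{\bt=0}$. It lies in $\cZ$, so $(0,\bar c)\in\ft$, which proves $(*)$.

Now let $D\in\cZ\setminus\cZ_0$. Take the Toda extension and put $D(\bt)=XDX^{-1}$, which commutes with each $F(\bt)$. The pair
\[
\big(1+\eta t_{11}D(\bt)_-\big)W,\qquad \big(1-\eta t_{11}D(\bt)_+\big)\bar W
\]
solves \eqref{string}, because the two sides differ by $\eta t_{11}[D(\bt),F(\bt)]=0$. The coefficient in $(*)$ is $\eta D$. This proves 1.

For 3, let $P,Q$ be string operators with $[P,Q]=1$, both of band width at most $w$. The finite rows $V$ and the finite columns $V'$ are modules over the Weyl algebra $A_1$. The vectors supported on $|n|\leq jw$ form exhaustive filtrations of linear growth, which $P$ and $Q$ raise by at most one step. Modules with such a filtration are holonomic, and the tensor product over $A_1$ of two holonomic modules is finite dimensional \cite[Chapter 1]{Bj}. Finally, $\cZ$ embeds in the dual of $V\otimes_{A_1}V'$.
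\end{proof}

\subsection{The orbit condition}

The orbit condition is sufficient when each side is conjugated inside its own algebra.

\begin{pro}\label{orbit}
Let $h\in\fa^\times$, $\bar h\in\bar\fa^\times$ and $\mathcal C\subset M_N(\C)$. Take the data $(hYh^{-1},\bar hY\bar h^{-1})$ with $Y\in\{\Lambda,n\}\cup\mathcal C$. A dressing pair solves \eqref{string} if and only if $Wh=\bar W\bar h\kappa\in\fb[[\bt]]^\times$ for an invertible $N\times N$ matrix $\kappa(\bs,\bt)$ commuting with $\mathcal C$.
\end{pro}
\begin{proof} See the Appendix. \end{proof}

For $\bar h=1$ and $\mathcal C=\{E_{kk}\}$, the matrix $\kappa$ is a gauge transformation, and we recover the conclusion of \cite[\S3.3]{MMA} for $g\in\fa^\times$. For $\mathcal C=M_N(\C)$ it is a scalar. So every solution of \eqref{fac} is characterized, up to gauge, by suitable string equations. For $g\in G_+$, however, the orbit condition is not enough.

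\begin{pro}\label{counter}
Let $N=1$ and $\rho\notin\Z$. There is $g\in G_+$ with $gng^{-1}=n+\Lambda$ and $g\Lambda g^{-1}=(n+\Lambda+\rho)^2\Lambda$. The corresponding string equations
\begin{equation}\label{ex}
(M+L+\rho)^2L=\bar L,\qquad M+L=\bar M
\end{equation}
have a solution with complex coefficients for which $\partial_{11}L\neq[B_{11},L]$.
\end{pro}
\begin{proof} See the Appendix. \end{proof}

Thus \cite[Theorem 3]{MMA}, read literally, needs a further hypothesis. Its proof conjugates a two-sided series by $\bar W$, and that product need not exist.

\section{Block Toeplitz/Hankel string equations}

\subsection{The connection attached to a solution}

\begin{definition}
Data \emph{of Toeplitz/Hankel type} consist of two pairs $(P_0,\bar P_0)$, $(Q_0,\bar Q_0)$ such that, for $\epsilon=0$ or $\epsilon=1$,
\begin{gather*}
[P_0,Q_0]=P_0^\epsilon,\qquad[\bar P_0,\bar Q_0]=\bar P_0^\epsilon,\\
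P_0=\sum_kE_{kk}\big(p_k(n)\Lambda^{\ell_k}+\text{lower powers}\big),\qquad
\bar P_0=\sum_kE_{kk}\big(p_{\bar k}(n)\Lambda^{-\ell_{\bar k}}+\text{higher powers}\big).
\end{gather*}
Here $P_0,\bar P_0$ are diagonal, the $\ell_a$ are nonzero integers, and the sequences $p_a$ vanish nowhere. The operators $Q_0,\bar Q_0$ need not be diagonal.
\end{definition}

The first string equation generalizes the Toeplitz/Hankel reductions of \cite{MMA} with $\ell_a\neq0$. Let $x$ and $\nabla$ denote the actions of $(P_0,\bar P_0)$ and $(Q_0,\bar Q_0)$ on $H$, so that $\nabla x-x\nabla=x^\epsilon$. The $a$-th component $H_a$ of $H$ has dimension $|\ell_a|$ over $\K_\infty=\C((x^{-1}))$ if $\ell_a>0$, and over $\K_0=\C((x))$ if $\ell_a<0$. Write $H=H_\infty\oplus H_0$ accordingly. The two summands are characterized by $x^{-j}v\to0$ and by $x^jv\to0$, so $\nabla$ preserves them. Hence $x^{-\epsilon}\nabla$ is a formal connection on each.

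Let a formal connection $E$ have Levelt--Turrittin exponential factors $\mathrm e^{q_i}$, counted with multiplicity. The irregularity of $\End E$ is $\irr\End E=\sum_{i,j}\deg(q_i-q_j)$, where $\deg$ is the order of the pole and $\deg0=0$. We attach to the data the integers
\begin{equation}\label{numbers}
m=\sum_{a}\ell_a,\qquad
\iota=\irr\End H_\infty+\irr\End(H_0\oplus\K_0^m)-(1-\epsilon)m^2,\qquad
\sigma=\begin{cases}1,&\epsilon m=0,\\0,&\epsilon m\neq0,\end{cases}
\end{equation}
where $\K_0^m$ carries the trivial connection. The next result shows that $m\geq0$ whenever there is a solution.

An initial value is a solution exactly when $U$ is stable under $x$ and $\nabla$. For a $\C[x]$-module $A$ we write $\hat A=A\otimes_{\C[x]}\C[[x]]$.

\begin{pro}\label{structure}
For every initial solution, $\cV=U[x^{-1}]\subset H$ is a free $\C[x,x^{-1}]$-module with connection, and $\cV\otimes\K_\infty=H_\infty$. The kernel $\cL$ of the natural map $\hat U\to H_0$ is a free $\C[[x]]$-module of rank $m$, and there is a $\nabla$-stable splitting $\hat U=H_0\oplus\cL$.
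\end{pro}
\begin{proof} See the Appendix. \end{proof}

We call the initial solution \emph{irreducible} if the connection $\cV$ is irreducible. This is automatic when $H_\infty$ is irreducible.

Consider two initial solutions, possibly at different $\bs$, with string operators $P_1,Q_1$ and $P_2,Q_2$. Put
\[
\cZ_{12}=\{D\in\g:P_1D=DP_2,\ Q_1D=DQ_2\}=\Hom_\nabla(U_1,H/U_2),
\]
where $\Hom_\nabla$ denotes the linear maps commuting with $x$ and $\nabla$. A map $\cV_2\to\cV_1$ has four blocks with respect to $\cV_i\otimes\K_0=H_0\oplus\cL_i[x^{-1}]$. Let $\cN_{12}\subset\Hom_\nabla(\cV_2,\cV_1)$ consist of the maps whose block $\cL_2[x^{-1}]\to\cL_1[x^{-1}]$ sends $\cL_2$ into $x^\epsilon\cL_1$.

For a single initial solution, call $(E,E')\in\g^2$ a \emph{cocycle} if $[E,Q]+[P,E']=\epsilon E$. The pairs $([D,P],[D,Q])$ with $D\in\g$ are cocycles, called \emph{coboundaries}.

\begin{pro}\label{index}
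We have $\dim\cZ_{12}=\iota+\dim\cN_{12}$. The space of cocycles modulo coboundaries of the first solution has dimension $\dim\cN_{11}$.
\end{pro}
\begin{proof} See the Appendix. \end{proof}

\subsection{String equations, factorization problem and all the flows}

\begin{theorem}\label{main}
Let data of Toeplitz/Hankel type have an irreducible initial solution. Then every irreducible initial solution has defect
\begin{equation}\label{defect}
\delta=\iota+\sigma+1-\dim\ft.
\end{equation}
The string equations imply the Lax equations \eqref{lax}, up to gauge, if and only if $\delta=0$. More precisely:
\begin{enumerate}
\item If $\delta=0$, every solution on any set $\Sigma$ is gauge equivalent to a solution of \eqref{fac}, which satisfies all the continuous and discrete Lax equations. Any two solutions on $\Sigma$ are gauge equivalent.
\item Fix an irreducible initial solution, and matrix entries $\xi_1,\dots,\xi_d$ that form a basis of $\cZ^*$, where $d=\delta+\dim\ft-1$. Then $(W,\bar W)\mapsto\big(\xi_i(X-\bar X)\big)_i$ is a bijection from the solutions with this initial value onto the $d$-tuples of series in $\C[[\bt]]$ without constant term.
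\item If $\delta>0$, there is a solution with complex coefficients none of whose gauge transforms satisfies the continuous Lax equations.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $U_1$ be irreducible. By Schur's lemma $\Hom_\nabla(\cV_1,\cV_1)=\C$, and the identity lies in $\cN_{11}$ exactly when $\epsilon m=0$. So $\dim\cN_{11}=\sigma$ and $\dim\cZ=\iota+\sigma$. The space $\cZ_0$ is the image of $\ft$ in $\Hom_\nabla(U_1,H/U_1)$. Since $U_1$ has nonzero projection to every $H_a$, an element of $\ft$ is determined by its restriction to $U_1$. So only the scalars map to zero, and $\dim\cZ_0=\dim\ft-1$. This gives \eqref{defect}.

\medskip
\emph{Proof of 1.} Now $\dim\ft=\iota+\sigma+1$. We claim that every initial solution $U_2$, at any $\bs$, equals $U_1u$ for some invertible $u\in\ft$. The connections $\cV_1$ and $\cV_2$ have the same rank, so a nonzero horizontal map between them is an isomorphism. In particular $\dim\cN_{12}\leq1$.

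Suppose first that $\dim\cN_{12}\leq\sigma$. By Proposition \ref{index}, $\dim\cZ_{12}<\dim\ft$. Hence some nonzero $u\in\ft$ maps to zero in $\Hom_\nabla(U_1,H/U_2)$, that is, $U_1u\subset U_2$. Then $\cV_1u=\cV_2$. As $\cV_2$ has nonzero projection to every $H_a$, the element $u$ is invertible. Lemma \ref{span} gives $U_1u=U_2$.

In the remaining case $\epsilon=1$, $m>0$, and there is an isomorphism $\psi\in\cN_{12}$. The map $\Hom_\nabla(U_1,H)\to\cZ_{11}$ has a one-dimensional kernel. So $\dim\Hom_\nabla(U_1,H)\leq\dim\ft$, and this space equals $\ft$. Thus $\psi^{-1}$ is given by an element $u\in\ft$, which is invertible as before. Replacing $U_1$ by $U_1u$, we may assume that $\cV_1=\cV_2$ and $\psi=1$.

Now $\cL_1$ and $\cL_2$ are lattices in the same nonzero space, the kernel of $\cV_1\otimes\K_0\to H_0$, and $\cL_2\subset x\cL_1$. It follows that $\cL_1\not\subset x\cL_2$, so $\cN_{21}=0$. The first case applies with the two solutions exchanged, and the claim is proved.

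Given a solution on $\Sigma$, we can therefore choose the gauge at each $\bs$ so that $U(\bs)=U_1$. Put $h=W_1^{-1}$ and $\bar h=\bar W_1^{-1}$. By Lemma \ref{span}, equation \eqref{fac} holds at $\bt=0$ for all $\bs$. Each of these initial solutions is irreducible and has defect zero. By Theorem \ref{criterion}, a further gauge transformation gives $X=\bar X$, so \eqref{fac} holds for all $\bt$. Uniqueness follows from Lemma \ref{span} and Proposition \ref{standard}.

\medskip
\emph{Proof of 2.} If $\epsilon=1$ and $m=0$, then $U=\cV$ by \eqref{quot} below, so $P\in\fb^\times$. We may then replace $(Q_0,\bar Q_0)$ by $(Q_0P_0^{-1},\bar Q_0\bar P_0^{-1})$ without changing the solutions, $\cZ$ or the connection. So we assume that $\epsilon=0$ whenever $\sigma=1$.

We construct the solution degree by degree. Suppose that a dressing pair satisfies \eqref{string}, and gives the prescribed values of the $\xi_i$, in degrees less than $p$. Let $\bt^\nu$ be a monomial of degree $p$, and let $(E,E')$ be its coefficient in
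\[
\big(XPX^{-1}-\bar XP\bar X^{-1},\ XQX^{-1}-\bar XQ\bar X^{-1}\big).
\]
Both conjugates of $(P,Q)$ satisfy the commutation relation. Subtracting the coefficients of $\bt^\nu$ in the two relations shows that $(E,E')$ is a cocycle.

The possible changes of the pair at this order are
\[
S\to(1+\bt^\nu D_-)S,\qquad \bar S\to(1-\bt^\nu D_+)\bar S,\qquad D\in\g.
\]
Such a change adds $([D,P],[D,Q])$ to $(E,E')$, and adds $D$ to the coefficient of $\bt^\nu$ in $X-\bar X$. If $(E,E')$ is a coboundary, the $D$ that remove it form a coset of $\cZ$, and exactly one of them gives the prescribed $\xi_i$. It remains to show that $(E,E')$ is a coboundary. For $\sigma=0$ this follows from Proposition \ref{index}.

For $\sigma=1$, consider
\[
\theta(A,B)=\sum_{i\geq0>j}\operatorname{tr}\,(A_{ij}B_{ji}-B_{ij}A_{ji}),
\]
where $A_{ij}$ are the blocks of the matrix $A$. The sum is finite if both arguments lie in $\fa$, if both lie in $\bar\fa$, or if one lies in $\fb$. This is the standard Lie algebra $2$-cocycle on $\fb$ \cite{KP}. Its cocycle identity also holds on $\fa$ and on $\bar\fa$, where it involves only finitely many entries. Since $\theta(A,1)=0$, in either algebra
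\begin{equation}\label{inv}
\theta([A,B],C)+\theta(B,[A,C])=\theta(A,[B,C])=0\qquad\text{if }[B,C]\in\C.
\end{equation}
We check three properties of the linear form $\Theta(E,E')=\theta(E,Q)+\theta(P,E')$.
\begin{itemize}
\item It vanishes on coboundaries: apply \eqref{inv} to $D_-$ and to $D_+$.
\item It vanishes on our cocycle. By \eqref{inv}, all $\bt$-derivatives of $\theta(XPX^{-1},XQX^{-1})$ vanish, so it equals $\theta(P,Q)$. The same holds with $\bar X$. The coefficient of $\bt^\nu$ in the difference is $\Theta(E,E')$.
\item It does not vanish on the cocycle $(0,C_{11}P^{-1})$, computed in $\fa$ at $\bt=0$. To see this, replace $S=1+\sum\varphi_j\Lambda^{-j}$ by $1+\sum y^j\varphi_j\Lambda^{-j}$. Then $\theta(P,C_{11}P^{-1})$ becomes a polynomial in $y$, which is constant by \eqref{inv}. At $y=0$ it is $\theta(A,A^{-1})$ for a scalar operator $A$ of order $\ell_1$ with invertible leading coefficient. Only the leading coefficients contribute, and the value is $-\ell_1\neq0$.
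\end{itemize}
By Proposition \ref{index}, the coboundaries have codimension one among the cocycles. So they are exactly the cocycles killed by $\Theta$, and $(E,E')$ is one of them.

\medskip
\emph{Proof of 3.} Take $D\in\cZ\setminus\cZ_0$ and the solution with $\xi_i(X-\bar X)=t_{11}\xi_i(D)$. The coefficient of $t_{11}$ in $X-\bar X$ lies in $\cZ$, so it equals $D$. Now apply $(*)$.
\end{proof}

\subsection{Examples}

\paragraph{Equations solved for $\bar L$ and $\bar M$.}
Let $N=1$, $\epsilon=1$, $\bar P_0=\Lambda$ and $\bar Q_0=n$, as in \cite[Theorem 3]{MMA}. Suppose that $\ell=\ell_1\geq2$ and that $H_\infty$ is irreducible. Then $m=\ell-1$, $\sigma=0$ and $\dim\ft=2$. The $q_i$ are $\ell$ distinct polynomials in $x^{1/\ell}$ without constant term, so
\[
\delta=\irr\End H_\infty-1\geq\ell-2.
\]
For $\ell\geq3$ such equations, if solvable, never imply the Lax equations. In \eqref{ex} the row $v=1\in H_\infty$ satisfies $\nabla(\nabla+\rho-1)^2v=xv$. So $H_\infty$ has slope $1/3$ and $\delta=1$.

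\paragraph{A block Toeplitz family.}
Let $\alpha=\diag(\alpha_k)$ have distinct entries. Let $A\in M_N(\C)$ be a very general matrix, meaning one outside countably many hypersurfaces, with diagonal entries $\lambda_k$ and eigenvalues $\mu_k$. Consider
\[
L=\bar L,\qquad M+\sum_kC_{kk}(\alpha_kL+\lambda_k)=\bar M+\sum_k\mu_k\bar C_{kk}.
\]
The formal normal forms of $z\partial_z+A+\alpha z$ at $\infty$ and at $0$ give an initial solution with $P=\Lambda$ and $Q=n+A+\alpha\Lambda$. It is irreducible, because the determinant of a proper subconnection would make a proper partial sum of the $\lambda_k$ congruent modulo $\Z$ to one of the $\mu_k$. Here $m=0$, $\iota=N(N-1)$ and $\dim\ft=2N$, so
\[
\delta=(N-1)(N-2).
\]
For $N=2$ these two equations imply all the flows, up to gauge. Yet the data are outside the orbit, since $(n+\diag(\mu_k))g=gn$ forces $g=0$. This also gives a negative answer to the question in \cite[\S3.3]{MMA} of whether the commutation relations characterize the orbit.

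\paragraph{A block Hankel family.}
Let $P_0=\Lambda$, $\bar P_0=\Lambda^{-1}$ and
\[
Q_0=n\Lambda^{-1}+\sum_kE_{kk}f_k(\Lambda),\qquad \bar Q_0=-n\Lambda+\sum_kE_{kk}f_{\bar k}(\Lambda^{-1}),
\]
where the $f_a\in\K_\infty$ have distinct polynomial parts $v_a$. Then $\epsilon=0$, $m=\dim\ft=2N$, and $\nabla=\partial_x+f_a$ on $H_a$. Formula \eqref{defect} becomes
\[
\delta=2\Big(\sum_{\{a,b\},\ a\neq b}\deg(v_a-v_b)-2N+1\Big).
\]
Join $a$ and $b$ by $\deg(v_a-v_b)$ edges, as in \cite{BY}. The resulting graph is complete multipartite, possibly with multiple edges, so it has $2N-1$ edges only if it is a star with simple edges. Hence, when there is an irreducible solution, the flows follow exactly when all the $v_a$ but one differ by constants and the last differs from them by a polynomial of degree one.

The choice $v_k=x+\alpha_k$, $v_{\bar k}=\beta_k$ corresponds to the Gaussian weights of non-intersecting Brownian motions with $N$ starting and $N$ ending points \cite{DK}. It has $\delta=2(N-1)^2$, which is positive for $N\geq2$.

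Irreducible solutions exist for this choice, with suitable lower terms in the $f_a$. Take $Q=\Lambda+q(n)$ and $P=Q-\alpha+w(n)\Lambda^{-1}$ with $w(n)$ invertible. Then $[P,Q]=1$ is the birational recursion
\[
q(n)=w(n)q(n-1)w(n)^{-1},\qquad w(n+1)=w(n)-[\alpha,q(n)]-1.
\]
Start from $w(0)=w$ and $q(-1)=q=u\diag(\beta_k)u^{-1}$, with $w$ and $u$ very general. The recursion is then defined for all $n\in\Z$. In the basis of rows at the sites $0$ and $-1$, the connection has matrix $\left(\begin{smallmatrix}x+\alpha&-w\\1&q\end{smallmatrix}\right)$. Undressing $P$ and diagonalizing formally gives data of the stated form, in which the coefficients of $x^{-1}$ in $f_k$ and $f_{\bar k}$ are $-w_{kk}$ and $(u^{-1}wu)_{kk}$ modulo $\Z$. No nonempty proper partial sum of these numbers is an integer, so there is no proper subconnection.

\appendix
\section*{Appendix: Proofs of Propositions}

\paragraph{Proposition \ref{standard}.}
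The coefficient of $\bt^\nu$ in $X-\bar X$ is $S_\nu S(0)^{-1}-\bar S_\nu\bar S(0)^{-1}$ plus terms known from lower degrees. The two displayed terms run freely over $\g_-$ and $\g_+$, which proves 1.

If \eqref{fac} holds, then $\partial_{ja}W\cdot W^{-1}=\partial_{ja}\bar W\cdot\bar W^{-1}$ and $T_KW\cdot W^{-1}=T_K\bar W\cdot\bar W^{-1}$. Taking the $\g_+$ part of the first operator from $W$, and its $\g_-$ part from $\bar W$, shows that it is $B_{ja}$. This gives 2.

Under the hypothesis of 3, the operator $\partial_{ja}W\cdot W^{-1}-B_{ja}\in\fa[[\bt]]$ commutes with $L,M,C_{kk}$. So it equals $WcW^{-1}=ScS^{-1}$, with $c$ diagonal and independent of $n$. It also lies in $\g_-[[\bt]]$, so $c=0$. In the same way $\partial_{ja}\bar W\cdot\bar W^{-1}-B_{ja}=\bar W\bar c\,\bar W^{-1}$. Subtracting gives 3. \qed

\paragraph{Proposition \ref{orbit}.}
Sufficiency is immediate. For necessity, fix $\bs$ and first put $\bt=0$. The space $U'=U\cdot(h,\bar h)$ is stable under $\Lambda$, $n$ and $\mathcal C$. It is complementary to a subspace commensurable with $\Omega$. So for large $J$ it has zero intersection with
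\[
\Omega_J=z^{-J-1}\C^N[[z^{-1}]]\oplus z^{J+1}\C^N[[z]].
\]
If $v\in U'$ and $J$ is large, then $v\prod_{|i|\leq J}(n-i)$ lies in $U'\cap\Omega_J=0$. Hence $U'=\bigoplus_jz^jU'_j$ with $U'_j\subset\C^N\oplus\C^N$.

Stability under $\Lambda$ gives $U'_j\subset U'_{j+1}$. Commensurability shows that $U'_j$ is complementary to $0\oplus\C^N$ for $j\gg0$, and to $\C^N\oplus0$ for $j\ll0$. So all the $U'_j$ equal $\{(v\kappa,v)\}$ for one invertible $\kappa$, which commutes with $\mathcal C$. Thus $B:=Wh=\bar W\bar h\kappa\in\fb^\times$ at $\bt=0$.

Now let $\bt^\nu\Delta$ be a term of lowest degree in $Wh-\bar W\bar h\kappa$. The string equations give $BYB^{-1}\Delta=\Delta Y$ for each $Y$. So $B^{-1}\Delta$ is a constant matrix commuting with $\mathcal C$. Replacing $\kappa$ by $\kappa(1+\bt^\nu B^{-1}\Delta)$ removes this term, and we conclude by induction. \qed

\paragraph{Proposition \ref{counter}.}
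Let $\eta$ be a formal variable and put $R=n+\Lambda+\rho$, so that $\Lambda R=(R+1)\Lambda$. Define $\gamma(n)\in\C[[\eta]]^\times$ by
\[
\gamma(0)=1,\qquad \gamma(n)/\gamma(n+1)=(n+\rho)^2-\eta.
\]
Then $\bar S_\eta=\mathrm e^\Lambda\gamma(n)$ conjugates $n$ to $n+\Lambda$, and $\Lambda$ to $(R^2-\eta)\Lambda$. In particular we can take $g=\bar S_0$.

There is a unique $\phi\in1+y^{-1}\C[\eta][[y^{-1}]]$ with $\phi(y)/\phi(y+1)=1-\eta y^{-2}$, as one sees by taking logarithms. The inverse of $R$ in $\fa$ lies in $\g_-$, so $S_\eta=\phi(R)$ is defined and lies in $1+\g_-[[\eta]]$. It commutes with $n+\Lambda$, and
\[
S_\eta\Lambda S_\eta^{-1}=(1-\eta R^{-2})\Lambda,\qquad S_\eta R^2\Lambda S_\eta^{-1}=(R^2-\eta)\Lambda.
\]
So $(S_\eta,\bar S_\eta)$ is an initial solution of \eqref{ex} at $\bs=0$, identically in $\eta$. Take its Toda extension over $\C[[\eta]]$, and then substitute $\eta=t_{11}$. The result still solves \eqref{ex}, and it extends to all $\bs$ by left multiplication with $\Lambda^{s_1}$. At $\bs=0$ and $\bt=0$ we have $L=B_{11}=\Lambda$, whereas $\partial_{11}L=-R^{-2}\Lambda\neq0$. \qed

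\paragraph{Proposition \ref{structure}.}
Write $\Omega(\bs)=\Omega_\infty\oplus\Omega_0$ according to $H=H_\infty\oplus H_0$. The summands are lattices over $\C[[x^{-1}]]$ and $\C[[x]]$ respectively. The space $U^0=U\cap(H_\infty\oplus\Omega_0)$ is a $\C[x]$-module. By Lemma \ref{span}, the projections give bijections
\[
U^0\to H_\infty/\Omega_\infty,\qquad U/U^0\to H_0/\Omega_0.
\]
Choose $u_1,\dots,u_r\in U^0$ that map to a basis of $x\Omega_\infty/\Omega_\infty$. They project to a $\K_\infty$-basis of $H_\infty$. The $x^ju_i$ with $j\geq0$ map to a basis of $H_\infty/\Omega_\infty$, so $U^0$ is free on the $u_i$. Every element of $U/U^0$ is killed by a power of $x$, so $\cV=U^0[x^{-1}]$. This proves the claims about $\cV$.

We have $\hat U/\hat U^0=H_0/\Omega_0$. So the cokernel of $\hat U\to H_0$ is finitely generated and divisible, hence zero. The kernel $\cL$ lies in $\hat U^0$, so it is free of rank $r-\dim H_0=m$.

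For $v\in H_0$, choose preimages $v_j\in\hat U$ of $x^{-j}v$. Then $x^{j+1}v_{j+1}-x^jv_j\in x^j\cL$. So $x^jv_j$ converges to a preimage of $v$ that does not depend on the choices. This defines a linear section with image $\bigcap_jx^j\hat U$. The image is $\nabla$-stable because $\nabla(x^j\hat U)\subset x^{j-1}\hat U$. The kernel $\cL$ is $\nabla$-stable because the map to $H_0$ commutes with $\nabla$. \qed

\paragraph{Proposition \ref{index}.}
For a torsion-free $\C[x]$-module $A$, flatness of $\C[[x]]$ gives
\begin{equation}\label{quot}
A[x^{-1}]/A=\hat A[x^{-1}]/\hat A.
\end{equation}
We also use Deligne's formula \cite{Del}, \cite[\S2.9]{Katz90}. It states that for a connection $\mathcal W$ of finite rank over $\C[x,x^{-1}]$, the covariant derivative $\mathcal W\to\mathcal W\,dx$ has finite-dimensional kernel and cokernel, and that its index $\dim\ker-\dim\operatorname{coker}$ is $-\irr_0\mathcal W-\irr_\infty\mathcal W$.

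\emph{Duality.} Let $U_2'$ be the space of finite columns, with $x$ acting as $P_2$ and $\nabla$ as $-Q_2$. The space $\g$ is the dual of $U_1\otimes_\C U_2'$. The solutions of $P_1D=DP_2$ form the dual of
\[
\cT=U_1\otimes_{\C[x]}U_2'.
\]
On them, $D\mapsto Q_1D-DQ_2$ is the transpose of the operator $\chi=\nabla\otimes1+1\otimes\nabla$ on $\cT$. Hence $\cZ_{12}=(\operatorname{coker}\chi)^*$.

\emph{The module $\cT$.} The elements of $U_2'$ are the continuous linear forms on $H$ that vanish on $U_2$. Put
\[
\tilde H=\cV_2\otimes(\K_\infty\oplus\K_0)=H\oplus\cL_2[x^{-1}].
\]
By \eqref{quot}, inside $\tilde H$ we have $\cV_2+(H\oplus\cL_2)=\tilde H$ and $\cV_2\cap(H\oplus\cL_2)=U_2$. So $U_2'$ is also the space of continuous forms on $\tilde H$ that vanish on $\cV_2$ and on $\cL_2$.

Under the pairing $\operatorname{res}_0+\operatorname{res}_\infty$, the forms that vanish on $\cV_2$ are the elements of $\cV_2^\vee dx$. Such an element vanishes on $\cL_2$ when its $\cL$-component is regular at $0$. Thus $U_2'$ is torsion free, $U_2'[x^{-1}]=\cV_2^\vee dx$ and $\hat U_2'=(H_0^\vee\oplus\cL_2^\vee)\,dx$. Applying \eqref{quot} to $\cT$ gives an exact sequence
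\[
0\to\cT\to\Hom(\cV_2,\cV_1)\,dx\to\mathcal M[x^{-1}]/\mathcal M\to0,\qquad \mathcal M=\Hom_{\C[[x]]}(\cL_2,\cL_1)\,dx.
\]
Integration by parts in the residue pairing gives $\chi(\phi\,dx)=(x^\epsilon\phi)'dx$, where the prime is the covariant derivative. Therefore $\phi\mapsto x^\epsilon\phi$ identifies the kernel of $\chi$ on $\cT$ with $\cN_{12}$.

\emph{The index.} The lattices $\cL_i$ are $\nabla$-stable, so the connections $\cL_i[x^{-1}]$ are regular singular. By Deligne's formula, the index of $\chi$ on the middle term is
\[
-\irr\End H_\infty-\irr\End(H_0\oplus\K_0^m).
\]
If $\epsilon=1$, then $\chi$ preserves the filtration of the last term by pole order. It acts on the $j$-th graded piece as a fixed matrix minus $j$, which is invertible for large $j$. So the index on the last term is $0$.

If $\epsilon=0$, the connection on $\mathcal M$ has no pole and is trivial. The last term is then a sum of $m^2$ copies of $\K_0/\C[[x]]$ with the operator $\partial_x$, and its index is $-m^2$.

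In both cases the index on $\cT$ is $-\iota$. This proves $\dim\cZ_{12}=\iota+\dim\cN_{12}$.

\emph{Cocycles.} Let the two solutions coincide. Since $U_1$ and $U_1'$ are torsion free, $U_1\otimes_\C U_1'$ is flat over $\C[x]\otimes\C[x]$. So $x\otimes1-1\otimes x$ is injective on it, and $D\mapsto[D,P]$ maps $\g$ onto $\g$. Every cocycle is therefore equivalent to one of the form $(0,E')$ with $E'\in\cT^*$. Such a cocycle is a coboundary exactly when $E'$ lies in the image of the transpose of $\chi$. The quotient is $(\ker\chi)^*=\cN_{11}^*$. \qed

\end{document}
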